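\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{A short proof of the Bukh--Tait bound for theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta_{\ell,t}$ be the union of $t$ paths of length $\ell$ that share their two ends and are otherwise disjoint. Bukh and Tait proved that an $n$-vertex graph with no copy of $\Theta_{\ell,t}$ has $O_\ell(t^{1-1/\ell}n^{1+1/\ell})$ edges. We give a short proof of this by counting closed walks. It yields the constant $2\ell^2$ for all $n$ and $t$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph on $n$ vertices. For most bipartite graphs $F$ even its order of magnitude is unknown (see \cite{FurediSimonovits} for a survey). A basic result in this area is the theorem of Bondy and Simonovits \cite{BondySimonovits} that $\ex(n,C_{2\ell})=O_\ell(n^{1+1/\ell})$.

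The cycle $C_{2\ell}$ is the case $t=2$ of the \emph{theta graph} $\Theta_{\ell,t}$, which is formed by $t$ internally disjoint paths of length $\ell$ with common ends. Faudree and Simonovits \cite{FaudreeSimonovits} extended the even cycle theorem to $\ex(n,\Theta_{\ell,t})=O_{\ell,t}(n^{1+1/\ell})$, and Conlon \cite{Conlon} showed that the exponent of $n$ cannot be lowered once $t$ is large in terms of $\ell$.

The dependence on $t$ was studied by Bukh and Tait \cite{BukhTait}. Their main theorem \cite[Theorem~1]{BukhTait} is the bound $\ex(n,\Theta_{\ell,t})=O_\ell(t^{1-1/\ell}n^{1+1/\ell})$. By a separate construction, which we do not revisit, they showed that it is sharp for odd $\ell$ and large $t$. We reprove their upper bound in the following explicit form.

\begin{theorem}\label{thm:main}
For all integers $\ell\geq 2$ and $n,t\geq 1$,
\[
  \ex(n,\Theta_{\ell,t})\leq 2\ell^2\, t^{1-1/\ell}n^{1+1/\ell}.
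\]
\end{theorem}

The proof in \cite{BukhTait} first passes to an almost regular subgraph. It then grows layers from a root while maintaining six invariants, and controls the discarded vertices by an embedding argument. Our proof needs none of these steps. It estimates a single quantity, the proportion of closed walks of length $2\ell$ that are not cycles. H\"older's inequality bounds this proportion from above, Tur\'an's theorem bounds it from below, and comparing the two bounds gives Theorem~\ref{thm:main}.

Section~\ref{sec:three} illustrates the argument on regular bipartite graphs with $\ell=3$. The full proof is in Sections~\ref{sec:general} and~\ref{sec:embedding}, which use only the terminology of Section~\ref{sec:three}.\medskip

\textbf{Related work.} The strategy of showing that most closed walks are cycles is taken from Janzer \cite{Janzer}. He used it to prove a rainbow version of the Faudree--Simonovits theorem, interpolating between closed walks of different lengths by means of eigenvalues. Kim, Lee, Liu and Tran \cite{KLLT} obtained a simple proof of the even cycle theorem along these lines from the Cauchy--Schwarz inequality and a regularization lemma. The degree weights that let us avoid regularization are those of Janzer and Sudakov \cite[Section~3]{JanzerSudakov}, who used them to find rainbow cycles. Frederickson and Yepremyan \cite{FredericksonYepremyan} recently gave another proof of the even cycle theorem, and noted that it extends to theta graphs with an unspecified dependence on $t$.

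In a $d$-regular graph, the estimates of \cite{Janzer} and \cite{KLLT} bound the proportion of closed $2\ell$-walks that are not cycles by $O_\ell\bigl((n/d^\ell)^{\gamma}\bigr)$, with $\gamma=1/(2\ell-2)$ and $\gamma=1/\ell$ respectively. In our argument these would give the factors $t^{2-2/\ell}$ and $t$ in place of $t^{1-1/\ell}$. What we add is that interpolating at each vertex separately gives $\gamma=1/(\ell-1)$, and that Tur\'an's theorem converts this exponent into exactly the bound of Bukh and Tait.

\section{Case \texorpdfstring{$\ell=3$}{l=3} for regular graphs}\label{sec:three}

A \emph{walk} of length $k$ is a sequence $v_0v_1\dotsb v_k$ of vertices in which consecutive terms are adjacent. It is \emph{closed} if $v_0=v_k$. A closed walk is \emph{degenerate} if $v_i=v_j$ for some $0\leq i<j<k$.

\begin{proposition}
Let $t\geq 2$ and $d\geq 1$. If $G$ is a $d$-regular bipartite $\Theta_{3,t}$-free graph on $n$ vertices, then $d^3\leq 36t^2n$.
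\end{proposition}
\begin{proof}
Let $h_k$ be the number of closed walks of length $k$, which is the sum of the $k$th powers of the eigenvalues of $G$. We have $h_2=nd$ and $h_6\geq d^6$, and the Cauchy--Schwarz inequality gives $h_4^2\leq h_2h_6$. As $G$ is bipartite, a degenerate closed walk of length $6$ has $v_i=v_{i+2}$ for some $i$ modulo $6$. So, among the closed walks of length $6$, the proportion of degenerate ones is at most
\[
  6dh_4/h_6\leq 6d\sqrt{h_2/h_6}\leq 6\sqrt{n/d^3}.
\]

On the other hand, a closed walk of length $6$ is an ordered pair of walks of length $3$ with the same ends. Once the ends are fixed, no $t$ of these walks pairwise form hexagons. By Tur\'an's theorem, at least a $1/(t-1)$ proportion of the ordered pairs fail to form a hexagon. Hence $1/(t-1)\leq 6\sqrt{n/d^3}$.
\end{proof}

\section{General case}\label{sec:general}

\paragraph{Outline.}
Two changes are needed in general. To handle unequal degrees, we give the walks weights. To handle repetitions at any distance along a walk, we replace the Cauchy--Schwarz inequality by H\"older's inequality, applied at the repeated vertex.

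\paragraph{Weights.}
Fix $\ell\geq 2$, and let $G$ be any graph with $n$ vertices and minimum degree $\delta\geq 1$. Define a symmetric matrix $M$, indexed by $V(G)$, by
\[
  M_{uv}=\begin{cases}(\deg u\cdot\deg v)^{-1/2}&\text{if } uv\in E(G),\\ 0&\text{otherwise.}\end{cases}
\]
The \emph{weight} of a walk $P=v_0\dotsb v_k$ is $w(P)=M_{v_0v_1}\dotsb M_{v_{k-1}v_k}$. Thus the closed walks of length $k$ that start at $v$ have total weight $c_k(v)=(M^k)_{vv}$. Let
\[
  Z=\sum_v c_{2\ell}(v)=\tr M^{2\ell}
\]
be the total weight of the closed walks of length $2\ell$, and let $D$ be the total weight of the degenerate ones.

We use two properties of these weights:
\begin{equation}\label{eq:basic}
  c_2(v)=\sum_{u\in N(v)}\frac{1}{\deg u\cdot \deg v}\leq\frac1\delta
  \qquad\text{and}\qquad Z\geq 1.
\end{equation}
The second holds because $Z$ is the sum of the $2\ell$th powers of the real eigenvalues of $M$, and $(\sqrt{\deg v})_{v\in V(G)}$ is an eigenvector with eigenvalue $1$.

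\paragraph{Degenerate walks.}
The following two lemmas bound $D/Z$ from opposite sides.

\begin{lemma}\label{lem:few}
We have $D/Z\leq 2\ell^2\,(n/\delta^{\ell})^{1/(\ell-1)}$.
\end{lemma}
\begin{proof}
There are fewer than $2\ell^2$ pairs $0\leq i<j<2\ell$. Fix one of them, and put $a=j-i$ and $b=2\ell-a$. After a cyclic shift, a closed walk of length $2\ell$ with $v_i=v_j$ is a closed walk of length $a$ followed by one of length $b$ at the same vertex. So these walks have total weight $\sum_v c_a(v)c_b(v)$. It suffices to show that this sum is at most $(n/\delta^\ell)^{\alpha}Z$, where $\alpha=1/(\ell-1)$. Since $G$ has no loops, we may assume that $a,b\geq 2$.

Let $\varphi_1,\dotsc,\varphi_n$ be an orthonormal basis of eigenvectors of $M$, with eigenvalues $\lambda_1,\dotsc,\lambda_n$. Then $c_k(v)=\sum_s\varphi_s(v)^2\lambda_s^k$. For $2\leq k<2\ell$ put $\theta_k=(k-2)/(2\ell-2)$, so that $k=(1-\theta_k)\cdot 2+\theta_k\cdot 2\ell$. By H\"older's inequality,
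\[
  0\leq c_k(v)\leq\sum_s\varphi_s(v)^2\,\lvert\lambda_s\rvert^k\leq c_2(v)^{1-\theta_k}\,c_{2\ell}(v)^{\theta_k}.
\]
Multiply the cases $k=a$ and $k=b$, noting that $\theta_a+\theta_b=1-\alpha$. Using \eqref{eq:basic} and the concavity of $x\mapsto x^{1-\alpha}$, we obtain
\[
  \sum_v c_a(v)c_b(v)\leq \delta^{-1-\alpha}\sum_v c_{2\ell}(v)^{1-\alpha}
  \leq \delta^{-1-\alpha}n^{\alpha}Z^{1-\alpha}\leq \delta^{-1-\alpha}n^{\alpha}Z.
\]
As $1+\alpha=\ell\alpha$, this is the required bound.
\end{proof}

\begin{lemma}[proved in Section~\ref{sec:embedding}]\label{lem:many}
If $t\geq 2$ and $G$ is $\Theta_{\ell,t}$-free, then $D/Z\geq 1/(t-1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\geq 2$, and take a $\Theta_{\ell,t}$-free graph with $n$ vertices and $m\geq 1$ edges. Delete vertices of degree less than $m/n$, one at a time, for as long as possible. Fewer than $m$ edges are lost, so we are left with a non-empty graph $G$ with at most $n$ vertices and minimum degree $\delta\geq m/n$. Lemmas~\ref{lem:few} and~\ref{lem:many} give
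\[
  \frac{1}{t-1}\leq 2\ell^2\Bigl(\frac{n}{\delta^\ell}\Bigr)^{1/(\ell-1)},
\]
and therefore
\[
  m\leq\delta n\leq\bigl(2\ell^2(t-1)\bigr)^{1-1/\ell}n^{1+1/\ell}.
\]
This proves the theorem for $t\geq 2$. The last bound with $t=2$ also covers $t=1$, since $\Theta_{\ell,1}\subset\Theta_{\ell,2}$.
\end{proof}

\section{Finding \texorpdfstring{$\Theta_{\ell,t}$}{a theta graph}}\label{sec:embedding}

It remains to prove Lemma~\ref{lem:many}. We use the weighted form of Tur\'an's theorem, due to Motzkin and Straus \cite{MotzkinStraus}, and include its standard proof.

\begin{lemma}\label{lem:turan}
Let $t\geq 2$, and let $H$ be a finite $K_t$-free graph whose vertices have non-negative weights $w(x)$ with sum $W$. Then, summing over ordered pairs of adjacent vertices,
\[
  \sum_{x\sim y}w(x)w(y)\leq\Bigl(1-\frac1{t-1}\Bigr)W^2.
\]
\end{lemma}
\begin{proof}
Suppose that two distinct non-adjacent vertices both have positive weight. The left side changes linearly as weight is moved from one to the other, so we can move all their weight onto one of them without decreasing it. After finitely many such moves, the weight is supported on a clique, which has at most $t-1$ vertices. The left side is then $W^2-\sum_x w(x)^2$, and $\sum_x w(x)^2\geq W^2/(t-1)$ by the Cauchy--Schwarz inequality.
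\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
For vertices $u,v$ of $G$, possibly equal, let $H_{uv}$ be the graph whose vertices are the walks of length $\ell$ from $u$ to $v$. Two walks $P$ and $Q$ are adjacent in $H_{uv}$ if $P$ followed by the reverse of $Q$ is a non-degenerate closed walk. Equivalently, $P$ and $Q$ are internally disjoint paths. As $\ell\geq 2$, no walk is adjacent to itself. A copy of $K_t$ in $H_{uv}$ would give a copy of $\Theta_{\ell,t}$ in $G$, so $H_{uv}$ is $K_t$-free.

Every closed walk of length $2\ell$ arises in this way from exactly one choice of $u,v,P,Q$, and its weight is $w(P)w(Q)$. The vertices of $H_{uv}$ have total weight $(M^\ell)_{uv}$. Applying Lemma~\ref{lem:turan} to each $H_{uv}$, we get
\[
  Z-D=\sum_{u,v}\ \sum_{P\sim Q\text{ in }H_{uv}}w(P)w(Q)
  \leq\Bigl(1-\frac1{t-1}\Bigr)\sum_{u,v}\bigl((M^\ell)_{uv}\bigr)^2.
\]
Since $M$ is symmetric, the last sum is $\tr M^{2\ell}=Z$. Hence $D\geq Z/(t-1)$.
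\end{proof}

\end{document}
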